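# A trichotomy for the simple modules of a Leavitt path algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be an arbitrary graph and $K$ a field. We divide the primitive ideals of $L_K(E)$ into three types. For every primitive ideal $P$ we determine the exact number of simple modules with annihilator $P$, and exactly which division algebras are their endomorphism rings. In the middle type we classify these modules. We also characterize the graphs, of any cardinality, for which every simple module is a Chen module. For countable $E$ and $K$, the isomorphism problem is trivial, equivalent to $E_0$, or universal, according to the type.

## 1. Introduction

We follow the conventions of [AAS]. No finiteness or countability assumption is made on the graph $E=(E^0,E^1,s,r)$. Paths are written from left to right, and vertices are paths of length $0$. In $L=L_K(E)$ we have $e^*f=\delta_{e,f}\,r(e)$, and $v=\sum_{s(e)=v}ee^*$ at regular vertices. Modules are left modules with $LM=M$.

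Write $u\ge v$ if there is a path from $u$ to $v$, and put $T(u)=\{v:u\ge v\}$. Two paths are *incomparable* if neither is a prefix of the other. An algebra is *locally finite* if its finitely generated subalgebras are finite-dimensional. "Countable" includes finite.

### Previous results

Chen [C] constructed pairwise non-isomorphic simple modules from sinks, from tail-equivalence classes $[p]$ of infinite paths, and by twisting. Ara and Rangaswamy enlarged this list to the class of *Chen modules* [AR1, Definition 3.7]. The strongest subsequent results known to me are the following.

* **Completeness.** Every primitive ideal is the annihilator of a Chen module [AR1, Theorem 3.9]. For a *finite* graph, all simple modules are Chen modules if and only if every vertex is the base of at most one cycle [AR1, Theorem 1.1].
* **Counting.** The graphs with at most countably many simple modules are characterized in [AR2].
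* **Further modules.** For finite graphs, Ara and Brustenga [AB] describe the finitely presented simple modules. Further families are constructed in [AN], [HPS] and [BW]. Recently Pacheco and Rangaswamy [PR] attached a non-Chen simple module to suitable strongly connected vertex sets of an arbitrary graph.
* **Endomorphism rings.** For finite graphs, Ánh [An, §3] shows that inducing non-torsion simple modules from the path algebra preserves simplicity, non-isomorphism and endomorphism rings. In particular, every division algebra generated *as an algebra* by $n$ elements occurs for $L_K(1,n)$. He also gives constructions for infinite graphs.

### New results

Let $P$ be a primitive ideal of $L$, and let $\operatorname{Irr}(P)$ be the set of isomorphism classes of simple modules with annihilator $P$. Let $F$ be the full subgraph on $E^0\setminus P$. A *bottom vertex* of $F$ is a vertex $w$ with $v\ge w$ for all $v\in F^0$. Put
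$$\kappa=\min_{u\in F^0}\ \max\bigl(\aleph_0,\ |\{e\in F^1:u\ge s(e)\}|\bigr).$$
Thus $\kappa=\aleph_0$ for countable or row-finite graphs. We say that $P$ has

* **type I** if $L/P$ has nonzero socle;
* **type II** if $L/P$ has zero socle and $F$ has no bottom vertex;
* **type III** if $L/P$ has zero socle and $F$ has a bottom vertex.

Section 2 translates the socle condition into graph terms.

**Theorem A.** *If $P$ has type I, then $\operatorname{Irr}(P)$ consists of one Chen module, whose endomorphism ring is a finite field extension of $K$. Otherwise:*

| Type | Cardinality of $\operatorname{Irr}(P)$ | The algebras $\operatorname{End}_L(M)$, $M\in\operatorname{Irr}(P)$, are exactly |
|---|---|---|
| II | $(\kappa\cdot\lvert K\rvert)^{\aleph_0}$ | the locally finite division $K$-algebras of countable dimension |
| III | $\lvert K\rvert^{\kappa}$ | the division $K$-algebras of dimension at most $\kappa$ |

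*In both cases, each listed division algebra is the endomorphism ring of $|\operatorname{Irr}(P)|$ non-Chen members of $\operatorname{Irr}(P)$.*

*More generally, let $R$ be a unital $K$-algebra that is locally finite of countable dimension (type II), or of dimension at most $\kappa$ (type III). Then there is a fully faithful $K$-linear functor from simple $R$-modules to non-Chen simple $L$-modules with annihilator $P$.*

A *representation* of a graph is a space $V=\bigoplus_vV_v$ with linear maps $e^*:V_{s(e)}\to V_{r(e)}$, extended by zero to the other summands. We put $(e_1\cdots e_n)^*=e_n^*\cdots e_1^*$, and $v^*$ is the projection onto $V_v$. Subrepresentations and morphisms respect these projections.

For $P$ of type II, call a representation $V$ of $F$ a *fat point* if:

* **(a)** $\dim V=\infty$, and every nonzero subrepresentation has finite codimension;
* **(b)** for each $x\in V$, only finitely many edges $e$ satisfy $e^*x\ne0$;
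* **(c)** for each $x\in V$ and $u\in F^0$, every sufficiently long path $\mu$ with $\mu^*x\neq0$ ends in $T(u)$.

**Theorem B.** *Let $P$ have type II. All spaces $V_v$ of a fat point are finite-dimensional. The simple modules with annihilator $P$ are exactly the modules $\Pi(V)$ of Section 3, with $V$ a fat point. Moreover, $\Pi(V)\cong\Pi(V')$ if and only if $V$ and $V'$ have isomorphic restrictions to $T(u)$ for some $u\in F^0$.*

Chen's modules arise when $V$ is spanned by the tails of one infinite path. So Theorem B replaces paths by systems of finite matrices, keeps tail equivalence, and makes the list complete.

A *fork chain* in $E$ is an infinite sequence of vertices $v_0,v_1,\dots$, repetitions allowed, with two incomparable paths from $v_n$ to $v_{n+1}$ for each $n$.

**Theorem C.** *For an arbitrary graph $E$, the following are equivalent.*

1. *Every simple $L$-module is a Chen module.*
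2. *Simple $L$-modules with equal annihilators are isomorphic.*
3. *Every primitive ideal has type I.*
4. *$E$ has no fork chain.*

*Moreover, $L$ has a primitive ideal of type III if and only if some vertex is the base of two incomparable closed paths. For all other graphs, including all acyclic graphs, Theorems A and B therefore classify all simple modules.*

If $E$ and $K$ are countable, put
$$\mathcal X_P=\{\operatorname{Ann}_L(m):0\ne m\in M,\ M\in\operatorname{Irr}(P)\}\subseteq 2^L,$$
and write $J\approx J'$ when $L/J\cong L/J'$. Let $E_0$ denote eventual equality of binary sequences.

**Theorem D.** *Let $E$ and $K$ be countable. Then $\mathcal X_P$ is Borel and $\approx$ is a countable Borel equivalence relation. It has one class in type I, is Borel bireducible with $E_0$ in type II, and is a universal countable Borel equivalence relation in type III.*

The type I statements follow quickly from known results. The new content concerns types II and III, together with the extension of the completeness criterion to arbitrary graphs. For countable graphs, a groupoid criterion closely related to condition (3) appears in [CSW, Theorem 7.2]. The $C^*$-algebraic models for Theorem C are [G] and [Ep].

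Passing from quiver representations to $L$-modules is an established idea [AB, S, KO, BW, An]. Section 3 gives a version that handles infinite emitters and arbitrary vertex subsets at once. The term "fat point" is borrowed from noncommutative projective geometry.

## 2. Reduction to branching graphs

Call a graph *branching* if it satisfies the following conditions.

* Every cycle has an exit.
* There are vertices $u_0\ge u_1\ge\cdots$ such that every vertex $v$ satisfies $v\ge u_n$ for some $n$.
* Every set $T(u)$ contains a vertex emitting at least two edges.

The second condition implies that the graph is *downward directed*: any two vertices have a common lower bound for $\ge$.

**Lemma 2.1.** *Let $P$ be primitive. Then either $L/P$ has an idempotent $\varepsilon$ such that $\varepsilon(L/P)\varepsilon$ is a finite field extension of $K$, or $F$ is branching and $L/P=L_K(F)$ canonically.*

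*Proof.* Let $I$ be the kernel of the canonical surjection $L\to L_K(F)$. In the usual notation, $I=I(H,B_H)$ with $H=P\cap E^0$ [T]. By Rangaswamy's classification [R, Theorem 4.3], restated in the proof of [AR1, Theorem 3.9], one of the following holds.

1. $P$ is generated by $I$ and $f(c)$, where $c$ is a cycle without exits in $F$ and $f\in K[x,x^{-1}]$ is irreducible.
2. $L/P$ is the Leavitt path algebra of a graph with a sink.
3. $P=I$, the graph $F$ is downward directed, every cycle of $F$ has an exit, and there is a countable set of vertices such that every vertex of $F$ connects to one of them.

In case 1, the corner at the base of $c$ is $K[x,x^{-1}]/(f)$. In case 2, the corner at the sink is $K$.

In case 3, taking successive common lower bounds gives the sequence $(u_n)$. If $F$ is not branching, then for some $u$ no vertex of $T(u)$ emits two edges. Then $T(u)$ contains no cycle, and $uL_K(F)u=Ku$. ∎

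In the first alternative, $A=(L/P)\varepsilon$ is a minimal left ideal of the prime ring $L/P$, so $P$ has type I. Whenever $L/P$ has a minimal left ideal $A$, each faithful simple module $M$ contains an $m$ with $Am\neq0$, and so $M\cong A$. This unique module is a Chen module by [AR1, Theorem 3.9]. In the first alternative, its endomorphism ring is the field $\varepsilon(L/P)\varepsilon$.

In the second alternative, Sections 4 and 6 produce non-isomorphic faithful simple $L/P$-modules, using only that $F$ is branching. Hence the second alternative holds exactly in types II and III. This settles the type I assertions.

**Lemma 2.2.** *In a branching graph, for every vertex $v$ and every $k$ there are $k$ pairwise incomparable paths with source $v$ and a common range.*

*Proof.* Go from $v$ to a vertex emitting two edges, follow each of them, and extend the two resulting paths to a common lower bound. Repeating this $j$ times gives $2^j$ paths. ∎

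**Lemma 2.3.** *Suppose that $m\in M$ and that $\{\mu:\mu^*m\neq0\}$ contains arbitrarily large finite sets of pairwise incomparable paths. Then $M$ is not a Chen module.*

*Proof.* Every Chen module, twisted or not, is spanned by vectors $x$ for which all $\mu$ with $\mu^*x\ne0$ are prefixes of a single finite or infinite path. If $m$ is a combination of $k$ such vectors, then $\{\mu:\mu^*m\ne0\}$ contains at most $k$ pairwise incomparable paths. ∎

## 3. The construction

Let $E$ be any graph and $\emptyset\ne W\subseteq E^0$. The *first-return graph* $E_W$ has vertex set $W$. Its edges are the paths of positive length in $E$ with both ends in $W$ and no interior vertex in $W$. By unique factorization, the paths of $E_W$ are the paths of $E$ with both ends in $W$. If $W=E^0$, then $E_W=E$.

Let $V$ be a representation of $E_W$, and let $X$ be the set of paths of $E$ with range in $W$. On the function space $\Phi(V)=\prod_{\gamma\in X}V_{r(\gamma)}$ define
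$$(vf)(\gamma)=\delta_{v,s(\gamma)}f(\gamma),\qquad
(ef)(\gamma)=\begin{cases}f(\gamma')&\gamma=e\gamma',\\0&\text{otherwise,}\end{cases}\qquad
(e^*f)(\gamma)=\begin{cases}f(e\gamma)&s(\gamma)=r(e),\\0&\text{otherwise.}\end{cases}$$

These operators satisfy all defining relations of $L$, except possibly $v=\sum ee^*$. For regular $v$, the function $(v-\sum_{s(e)=v}ee^*)f$ vanishes away from the trivial path $v$. All the operators preserve the space $\Phi_0(V)$ of finitely supported functions. Hence $L$ acts on $\Phi(V)/\Phi_0(V)$.

For $x\in V$, put $\hat x(\gamma)=\gamma^*x$ if $s(\gamma)\in W$, and $\hat x(\gamma)=0$ otherwise. Then
$$\mu^*\hat x=\widehat{\mu^*x}\quad\text{for every path $\mu$ of }E_W.\tag{1}$$

**Definition.** $\Pi(V)$ is the $L$-submodule of $\Phi(V)/\Phi_0(V)$ generated by the classes of the functions $\hat x$.

This construction is functorial. For a subrepresentation $U\subseteq V$, the map $\Pi(U)\to\Pi(V)$ is injective, because $\Phi(U)\cap\Phi_0(V)=\Phi_0(U)$.

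Call $V$ *torsion-free* if $\hat x$ has infinite support for every $x\ne0$. In that case we identify $V$ with its image in $\Pi(V)$. By (1), the notation $\mu^*x$ is then unambiguous, and $\Pi(U)=LU$.

**Lemma 3.1.** *Let $V$ be torsion-free and $m\in\Pi(V)$. Then $\gamma^*m\in V$ for all but finitely many $\gamma\in X$. If $m\ne0$, then $\gamma^*m\neq0$ for infinitely many $\gamma\in X$.*

*Proof.* Represent $m$ by a finite sum $f=\sum_j\alpha_j\beta_j^*\hat x_j$, with $r(\alpha_j)=r(\beta_j)$ and $s(\beta_j)\in W$. Suppose that $\gamma\in X$ is not a prefix of any $\alpha_j$. Then $\gamma^*\alpha_j\beta_j^*=0$ unless $\gamma=\alpha_j\gamma'$, in which case it equals $(\beta_j\gamma')^*$. The path $\beta_j\gamma'$ has both ends in $W$.

By (1), $\gamma^*f=\hat y$ for some $y\in V_{r(\gamma)}$. Evaluating at the trivial path $r(\gamma)$ gives $y=f(\gamma)$. So $\gamma^*m=f(\gamma)$ for all but finitely many $\gamma$. If $m\neq0$, then $f$ has infinite support. ∎

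Call $V$ *critical* if it is nonzero and torsion-free, and $LU=\Pi(V)$ for every nonzero subrepresentation $U$. Simple torsion-free representations are critical.

**Proposition 3.2.** *Let $V,V'$ be critical representations of $E_W$.*

1. *$\Pi(V)$ is simple.*
2. *Every morphism $U\to V'$ defined on a nonzero subrepresentation $U\subseteq V$ extends uniquely to an $L$-map $\Pi(V)\to\Pi(V')$. Every $L$-map arises in this way.*
3. *If every cycle of $E$ has an exit, and every $T(u)$ contains some $w\in W$ with $V_w\ne0$, then $\Pi(V)$ is faithful.*

*Proof.* (1) By Lemma 3.1, a nonzero submodule meets $V$ in a nonzero subrepresentation. This subrepresentation generates $\Pi(V)$.

(2) The first assertion follows from functoriality and $\Pi(U)=LU=\Pi(V)$. Given an $L$-map $\varphi$, put $U=V\cap\varphi^{-1}(V')$, which is a subrepresentation. Take $0\ne x\in V$. Infinitely many paths $\gamma$ of $E_W$ satisfy $\gamma^*x\ne0$. By Lemma 3.1, all but finitely many satisfy $\gamma^*\varphi(x)\in V'$. Hence $U\ne0$.

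(3) Take a path $\mu$ from $u$ to such a vertex $w$, and $0\ne x\in V_w$. Since $\mu^*\mu x=x$, the element $\mu x\in u\Pi(V)$ is nonzero. So the annihilator contains no vertex. When every cycle has an exit, every nonzero ideal contains a vertex, by the Cuntz–Krieger uniqueness theorem [AAS, §2.2]. ∎

**Lemma 3.3.** *Let $V\neq0$ be torsion-free. Suppose that, for each $x\in V$:*

* *$c^*x\ne0$ for only finitely many edges $c$ of $E_W$;*
* *for each nonzero subrepresentation $U$, we have $\mu^*x\in U$ for all sufficiently long paths $\mu$ of $E_W$.*

*Then $V$ is critical.*

*Proof.* Let $x\in V_v$. Every nontrivial $\gamma\in X$ with source $v$ has exactly one prefix that is an edge of $E_W$. So $\hat x$ and $\sum_c c\,\widehat{c^*x}$ agree away from the trivial path $v$. Thus $x=\sum_ccc^*x$ in $\Pi(V)$.

Iterating gives a finite sum $x=\sum_\mu\mu\mu^*x$ over paths of length $n$ in $E_W$. For large $n$, this lies in $LU$. ∎

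*In Sections 4–6 we replace $E$ by $F$ and $L$ by $L/P$. Thus $E$ is branching, and $\operatorname{Irr}(P)$ is the set of classes of faithful simple modules.*

## 4. Theorem A in type III

Let $w$ be a bottom vertex. Put $W=\{w\}$, and let $\Omega$ be the set of edges of $E_W$.

Extending the paths of Lemma 2.2 back to $w$ gives two incomparable closed paths at $w$. Hence $|\Omega|\ge2$. Every edge starting in $T(w)$ lies on a member of $\Omega$, and the members of $\Omega$ are finite words in these edges. Since $T(w)\subseteq T(u)$ for all $u$, we get $\kappa=\max(\aleph_0,|\Omega|)$. Also $\dim wLw\le\kappa$.

**Upper bounds.** Let $M$ be faithful and simple, and take $0\neq m\in wM$. The map $\varphi\mapsto\varphi(m)$ embeds $\operatorname{End}_L(M)$ linearly in $wM=wLw\,m$. So $\dim\operatorname{End}_L(M)\le\kappa$.

For $a\in Lw$, we have $am=0$ if and only if $wLa\,m=0$. Thus the subspace $\operatorname{Ann}_{wLw}(m)$ determines $M\cong Lw/\operatorname{Ann}_{Lw}(m)$. A space of dimension at most $\kappa$ has at most $|K|^\kappa$ subspaces. Hence $|\operatorname{Irr}(P)|\le|K|^\kappa$.

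**The functor.** Let $R$ be a unital algebra with $\dim R\le\kappa$. Fix distinct $a,b\in\Omega$. Choose a countable set $\Sigma\subseteq R$ containing $0$ and $1$, and elements $r_c\in R$ for $c\in\Omega\setminus\{a,b\}$, so that $\Sigma$ and the $r_c$ together span $R$. Choose a sequence $t_0,t_1,\dots$ in $\Sigma$ that contains every finite word over $\Sigma$ as a consecutive block.

For an $R$-module $N$, let $V(N)=\bigoplus_{i\ge0}N$, with
$$a^*(x_0,x_1,\dots)=(0,x_0,x_1,\dots),\qquad b^*(x_i)_i=\Bigl(\sum_it_ix_i,0,0,\dots\Bigr),\qquad c^*(x_i)_i=(r_cx_i)_i .$$
This representation is torsion-free because $a^*$ is injective. Let $\varepsilon_{ki}$ move coordinate $i$ to position $k$ and kill the other coordinates.

*Claim. Given $r\in R$, $k\geq 0$ and $i<n$, some polynomial in the edge operators, independent of $N$, agrees with $r\varepsilon_{ki}$ on all vectors supported in $\{0,\dots,n-1\}$.*

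For $r\in\Sigma$, choose $j$ such that $t_{j+i}=r$ and the other terms among $t_j,\dots,t_{j+n-1}$ vanish. Then $(a^*)^kb^*(a^*)^j$ works. For $r=r_c$, follow the operator for $r=1$ by $c^*$. The claim follows by linearity.

By the claim, $V(N)$ is simple whenever $N$ is simple. The claim also shows that a morphism $\psi:V(N)\to V(N')$ commutes with every $r\varepsilon_{ki}$: to check this at $x$, take $n$ beyond $i$ and the supports of $x$ and $\psi(x)$. So $\psi$ acts coordinatewise by a single $R$-linear map. Conversely, every $R$-linear map gives a morphism in this way.

By Proposition 3.2, $N\mapsto\Pi(V(N))$ is a fully faithful functor from simple $R$-modules to faithful simple $L$-modules.

For $x=(x_0,0,\dots)\ne0$, we have $(a^jb)^*x\neq0$ for the infinitely many $j$ with $t_j=1$. The paths $a^jb$ are pairwise incomparable. By Lemma 2.3, none of these modules is a Chen module.

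**Counting.** Let $D$ be a division algebra with $\dim D\le\kappa$. Take $R=D^{\rm op}[y_i:i<\kappa]$, with commuting central variables. For $z\in K^\kappa$, let $N_z$ be the regular $D^{\rm op}$-module on which $y_i$ acts as $z_i$. These $|K|^\kappa$ simple $R$-modules are pairwise non-isomorphic and have endomorphism ring $D$. Applying the functor completes the proof in type III. ∎

## 5. Classification in type II

Assume now that $E$ has no bottom vertex. The sets $T(u_n)$ decrease, and a vertex in all of them would be a bottom vertex. Hence
$$\text{every finite set of vertices is disjoint from $T(u_n)$ for all large $n$.}\tag{2}$$
In this section $W=E^0$. For a representation $V$, let $V^{(n)}=\bigoplus_{v\in T(u_n)}V_v$. This is a subrepresentation.

### Proof of Theorem B

**Fat points give faithful simple modules.** Let $V$ be a fat point. By (a), no nonzero vector generates a finite-dimensional subrepresentation, so $V$ is torsion-free. By (b), for a given $x$ only finitely many paths $\mu$ of each length satisfy $\mu^*x\ne0$. So for $x\neq0$ there are arbitrarily long such paths. By (c), $V^{(n)}\neq0$ for all $n$.

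Thus each $V^{(n)}$ has finite codimension, and (2) shows that each $V_v$ is finite-dimensional. A nonzero subrepresentation $U$ satisfies $U_v=V_v$ for all but finitely many $v$. By (2),
$$V^{(n)}\subseteq U\quad\text{for all large }n.\tag{3}$$

By (b), (c), (3) and Lemma 3.3, $V$ is critical. Proposition 3.2 shows that $\Pi(V)$ is simple and faithful. Together with (3), it gives for any two fat points
$$\operatorname{Hom}_L(\Pi(V),\Pi(V'))=\varinjlim_n\operatorname{Hom}\bigl(V^{(n)},V'^{(n)}\bigr).\tag{4}$$
Applying (4) to an isomorphism and its inverse, we see that $\Pi(V)\cong\Pi(V')$ if and only if $V^{(n)}\cong V'^{(n)}$ for some $n$. Every $T(u)$ contains some $T(u_n)$, so this is the stated criterion.

**Every faithful simple module arises.** Let $M$ be faithful and simple. Regard it as a representation with $M_v=vM$. For each vertex $u$ we have $M=LuM$, and $Lu$ is spanned by monomials $\alpha\beta^*$ with $s(\beta)=u$. So every $m\in M$ is a finite sum
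$$m=\sum_j\alpha_jm_j\qquad\text{with }m_j\in M,\quad r(\alpha_j)\in T(u).\tag{5}$$
If $\mu$ is longer than all $\alpha_j$ and $\mu^*m\ne0$, then $\mu$ extends some $\alpha_j$. Hence $M$ satisfies (c).

Let $m\in vM$, and choose $u$ with $v\notin T(u)$. Multiplying (5) by $v$, we may assume that all $\alpha_j$ start at $v$. They then have positive length. So $e^*m=0$ unless $e$ is the first edge of some $\alpha_j$, and $m=\sum_eee^*m$. Thus $M$ satisfies (b). It also follows that each $m\ne0$ has $\mu^*m\neq0$ for arbitrarily long paths $\mu$. In particular, $M$ is torsion-free.

Fix any $0\ne m\in M$, and let $V$ be the span of all $\mu^*m$. By the preceding paragraph and (c), $V^{(n)}\neq0$ for all $n$. So $\dim V=\infty$ by (2).

Let $U\subseteq V$ be a nonzero subrepresentation. Since $M=LU$, we can write $m=\sum_j\alpha_jy_j$ with $y_j\in U$. Thus $\mu^*m\in U$ for all sufficiently long $\mu$. By (b), only finitely many shorter paths satisfy $\mu^*m\neq0$. So $U$ has finite codimension, and $V$ is a fat point.

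Finally, consider the embedding $M\to\Pi(M)$. It commutes with vertices and ghost edges by (1). It commutes with an edge $e$ because $\widehat{ex}$ and $e\hat x$ agree away from the trivial path $s(e)$. Its image generates $\Pi(M)$, so it is an isomorphism of $L$-modules. Therefore $\Pi(V)\cong LV=M$. ∎

### The upper bounds in Theorem A

By (4), the division algebra $\operatorname{End}_L(\Pi(V))$ is the increasing union of its subalgebras $\operatorname{End}(V^{(n)})$. Choose $v\in T(u_n)$ and $0\ne x\in V_v$. Evaluation at $x$ embeds $\operatorname{End}(V^{(n)})$ in the finite-dimensional space $V_v$. So $\operatorname{End}_L(\Pi(V))$ is locally finite and has countable dimension.

Choose $u$ attaining the minimum in the definition of $\kappa$. By (a) and (b), a fat point has countable dimension, and only countably many edges act nontrivially on it. Its restriction to $T(u)$ is therefore specified by a countable subgraph of a graph of size $\kappa$, finite dimensions at its vertices, and countably many finite matrices over $K$. Theorem B gives
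$$|\operatorname{Irr}(P)|\le(\kappa\cdot|K|)^{\aleph_0}.$$

## 6. Existence in type II

We keep the assumptions of Section 5.

**Lemma 6.1.** *For each vertex $w$ there is a set $C(w)$ of at least $\kappa$ edges, starting in $T(w)$, with the following property. For all $f\in C(w)$ and all $n,k$, there are*

* *a vertex $w'\in T(u_n)$ with $w'\not\ge w$, and*
* *$k$ distinct paths from $w$ to $w'$, each containing $f$ and having neither $w$ nor $w'$ as an interior vertex.*

*Proof.* By (2), for each vertex $v$ there is a vertex $v^\circ$ with $v\ge v^\circ$ and $v^\circ\not\ge v$: take $v^\circ=u_l$ for large $l$. In particular, every $T(v)$ is infinite, and so at least $\kappa$ edges start in it. Let $C(w)$ be the set of edges starting in $T(w^\circ)$.

Given $f\in C(w)$, let $\alpha$ be a shortest path from $w$ to $s(f)$. By Lemma 2.2, choose distinct paths $\delta_1,\dots,\delta_k$ from $r(f)$ to a common vertex $y$. Choose $w'\in T(y^\circ)\cap T(u_n)$ and a shortest path $\beta$ from $y$ to $w'$.

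Consider the paths $\alpha f\delta_i\beta$. They do not return to $w$, because $\alpha$ is shortest and $w\notin T(w^\circ)$. They do not meet $w'$ early, because $w'\not\geq y$ and $\beta$ is shortest. Finally $w'\not\ge w$, since $w'\in T(w^\circ)$. ∎

**The functor.** Let $R$ be unital, locally finite and of countable dimension. Write $R=\bigcup_nR_n$, an increasing union of finite-dimensional subalgebras containing $1$. Let $B_n$ be a basis of $R_{n+1}$.

Starting at any vertex $w_0$, apply Lemma 6.1 repeatedly. This gives vertices $w_{n+1}\in T(u_n)$ and sets $\Omega_n$ of $|B_n|+3$ paths from $w_n$ to $w_{n+1}$. Call these data a *ladder*, and put $W=\{w_0,w_1,\dots\}$.

An interior vertex $v$ of a path in $\Omega_n$ satisfies $w_n\ge v\ge w_{n+1}$ and differs from both ends. Since $w_{j+1}\not\geq w_j$ for every $j$, it does not belong to $W$. So $\Omega_n$ consists of edges of $E_W$.

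Let $N$ be a simple $R$-module, and let $z\in K^{\mathbb N}$. Choose $0\ne\xi\in N$ and put $N_n=R_n\xi$. Label the members of $\Omega_n$, in a fixed order, by the elements of $B_n$ followed by $1,1,z_n$.

Define a representation $V(N,z)$ of $E_W$ by placing $N_n$ at $w_n$. A member of $\Omega_n$ acts as the map $N_n\to N_{n+1}$ given by multiplication by its label. All other edges act as zero.

The labels $1$ make this representation torsion-free. Suppose that a subrepresentation $U$ contains $0\ne x\in N_n$ at $w_n$. Then $U_{w_k}\supseteq R_kx$ for all $k>n$. Since $N$ is simple, $\xi\in R_kx$ for large $k$. Hence
$$U_{w_k}=N_k\quad\text{for all large }k.\tag{6}$$

By Lemma 3.3 and Proposition 3.2, $M(N,z):=\Pi(V(N,z))$ is faithful and simple. We regard $\xi$ as an element of it, placed at $w_0$. Products of paths labelled $1$ give $2^n$ pairwise incomparable paths $\mu$ from $w_0$ to $w_n$ with $\mu^*\xi\ne0$. So $M(N,z)$ is not a Chen module.

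**Lemma 6.2.** *For a fixed ladder,*
$$\operatorname{Hom}_L\bigl(M(N,z),M(N',z')\bigr)\cong
\begin{cases}\operatorname{Hom}_R(N,N')&\text{if $z_n=z'_n$ for all large $n$},\\0&\text{otherwise,}\end{cases}$$
*compatibly with composition.*

*Proof.* By Proposition 3.2 and (6), an $L$-map is the same as a family of linear maps $\varphi_n:N_n\to N'_n$, given for all large $n$, such that
$$\varphi_{n+1}(rx)=r\varphi_n(x),\qquad z_n\varphi_{n+1}(x)=z'_n\varphi_n(x)\qquad(r\in R_{n+1},\ x\in N_n).$$
Two families are identified if they eventually agree.

Taking $r=1$ shows that the $\varphi_n$ glue to a map $\varphi:N\to N'$. The first equation says that $\varphi$ is $R$-linear. The second gives $(z_n-z_n')\varphi(\xi)=0$ for large $n$. So $\varphi=0$ unless $z$ and $z'$ eventually agree.

Conversely, an $R$-linear map $\varphi$ satisfies $\varphi(\xi)\in N'_n$, and hence $\varphi(N_n)\subseteq N'_n$, for large $n$. If $z$ and $z'$ eventually agree, its restrictions form such a family. ∎

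Taking $z=0$ gives the functor in Theorem A.

**Counting.** Let $D$ be a locally finite division algebra of countable dimension, and take $R=N=D^{\rm op}$. Let $\nu$ be the number of non-Chen members of $\operatorname{Irr}(P)$ with endomorphism ring $D$.

Eventual equality on $K^{\mathbb N}$ has $|K|^{\aleph_0}$ classes, as one sees by repeating each coordinate of a sequence infinitely often. By Lemma 6.2, $\nu\ge|K|^{\aleph_0}\ge2^{\aleph_0}$. It remains to prove $\nu\ge\kappa^{\aleph_0}$.

For $m$ in a faithful simple module $M$, let $S(m)$ be the set of edges lying on some path $\mu$ with $\mu^*m\neq0$. This set is countable, since $M$ satisfies (b). We claim that
$$S(m')\setminus S(m)\text{ is finite for all nonzero }m,m'\in M.\tag{7}$$
Write $m'=\sum_j\lambda_j\alpha_j\beta_j^*m$. If $\mu^*m'\neq0$, then for some $j$ either $\mu$ is a prefix of $\alpha_j$, or $\mu=\alpha_j\mu'$ with $(\beta_j\mu')^*m\ne0$. So each edge of $S(m')\setminus S(m)$ lies on some $\alpha_j$. This proves (7).

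We now build a tree of ladders indexed by finite sequences $\sigma$ in $\kappa$, starting at any vertex $w_\emptyset$. Suppose that $w_\sigma$ is defined for all $\sigma\in\kappa^n$. Choose pairwise distinct edges $f_{\sigma i}\in C(w_\sigma)$, for $\sigma\in\kappa^n$ and $i<\kappa$. This is possible by a recursion of length $\kappa$, since each $C(w_\sigma)$ has at least $\kappa$ elements. Lemma 6.1 then gives a vertex $w_{\sigma i}\in T(u_n)$ and $|B_n|+3$ paths from $w_\sigma$ to $w_{\sigma i}$ through $f_{\sigma i}$.

Each branch $b\in\kappa^{\mathbb N}$ gives a ladder, and hence a module $M_b=M(N,0)$ counted by $\nu$. Its generator $\xi_b$ satisfies $f_{b|n}\in S(\xi_b)$ for all $n\geq1$. By (2), each edge occurs only finitely often in the sequence $(f_{b|n})_n$.

If $M_{b'}\cong M_b$, then (7) shows that $f_{b'|n}\in S(\xi_b)$ for all large $n$. Any tail of the indexed sequence $(f_{b'|n})_n$ determines $b'$, and $S(\xi_b)$ is countable. So each isomorphism class contains $M_{b'}$ for at most $2^{\aleph_0}$ branches $b'$. Therefore
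$$\kappa^{\aleph_0}\le\nu\cdot2^{\aleph_0}=\nu.$$
This completes the proof of Theorem A. ∎

## 7. Proof of Theorem C

Let $E$ be arbitrary again. Theorem A gives (1) ⇔ (2) ⇔ (3). If some primitive ideal does not have type I, its graph $F\subseteq E$ is branching, and Lemma 2.2 produces a fork chain. So (4) ⇒ (3).

Conversely, suppose that $(v_n)$ is a fork chain, with incomparable paths $\alpha_n^0,\alpha_n^1$ from $v_n$ to $v_{n+1}$. The infinite paths
$$p_z=\alpha_0^{z_0}\alpha_1^{z_1}\cdots\qquad(z\in\{0,1\}^{\mathbb N})$$
are pairwise distinct and lie in one countable subgraph. Hence only countably many are eventually periodic, and each tail-equivalence class contains only countably many of them. Choose two that are inequivalent and not eventually periodic. Their Chen modules are non-isomorphic [C, Theorem 3.3].

For an infinite path $p$ that is not eventually periodic, the annihilator of its Chen module is $I(H,B_H)$, where $H$ is the set of vertices that do not connect to $p$ [AR1, Lemma 3.2(1)]. For every $p_z$, this is the set of vertices that connect to no $v_n$. So the two modules have the same annihilator $P$. Thus (2) ⇒ (4).

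If $w$ is the base of two incomparable closed paths, apply this argument with $v_n=w$ for all $n$. The resulting $P$ does not have type I, and $w$ is a bottom vertex of its graph $F$. So $P$ has type III. The converse was shown at the start of Section 4. ∎

## 8. Proof of Theorem D

A Borel equivalence relation is *countable* if its classes are countable, and *smooth* if it is Borel reducible to equality on a standard Borel space. We use two results of Dougherty, Jackson and Kechris.

* A countable Borel equivalence relation that is an increasing union of a sequence of smooth ones is hyperfinite, and hence Borel reducible to $E_0$ [DJK, Theorems 5.1 and 7.1].
* Let $\Gamma$ be the free group of rank two. The orbit relation of the shift on $\{0,1\}^\Gamma$ is *universal*: every countable Borel equivalence relation is Borel reducible to it [DJK, Proposition 1.8].

A left ideal $J$ belongs to $\mathcal X_P$ exactly when $P=\{a:aL\subseteq J\}$ and there is an $\varepsilon\notin J$ such that
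$$\forall a\ (a-a\varepsilon\in J)\qquad\text{and}\qquad\forall a\notin J\ \exists b\ (ba-\varepsilon\in J).$$
Moreover, $J\approx J'$ exactly when $J'=\{a:ac\in J\}$ for some $c\notin J$. Since $L$ is countable, these conditions are Borel and the classes are countable.

Type I is settled by Theorem A. In the other types we may again replace $L$ by $L/P$ and $E$ by $F$.

**Lemma 8.1.** *Let $V,V'$ be representations of a countable graph, with all vertex spaces finite-dimensional. If their restrictions to every finite subgraph are isomorphic, then $V\cong V'$.*

*Proof.* Exhaust the graph by finite subgraphs $G_1\subseteq G_2\subseteq\cdots$. Put $A_i=\operatorname{End}(V|_{G_i})$, and let $I_i\neq\emptyset$ be the set of isomorphisms $V|_{G_i}\to V'|_{G_i}$. For $j\ge i$, let $A_{ji}\subseteq A_i$ and $I_{ji}\subseteq I_i$ be the images of $A_j$ and $I_j$ under restriction.

Units lift along surjections of finite-dimensional algebras. So $I_{ji}$ is a single orbit of $A_{ji}^\times$. For fixed $i$, the algebras $A_{ji}$ decrease and therefore stabilize. The decreasing orbits $I_{ji}$ then stabilize too, at a nonempty set $I_i^\infty$.

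The restriction maps $I_{i+1}^\infty\to I_i^\infty$ are surjective. Hence there is a compatible sequence of isomorphisms, and it defines an isomorphism $V\to V'$. ∎

**Type II.** For $J\in\mathcal X_P$, take the first $\varepsilon$ as above in a fixed enumeration of $L$, and put $m_J=\varepsilon+J$. By Section 5, the vectors $\mu^*m_J$ span a fat point $V_J$ with $\Pi(V_J)\cong L/J$.

Enumerate all paths. As a basis of $(V_J)_v$, take those vectors $\mu^*m_J$ with $r(\mu)=v$ that are not in the span of the earlier ones. Each linear relation among the $\mu^*m_J$ is a membership condition on $J$. So the dimensions and edge matrices of $V_J$ are Borel functions of $J$.

Write $J\approx_nJ'$ if $V_J^{(n)}\cong V_{J'}^{(n)}$. By Lemma 8.1, a complete invariant for $\approx_n$ is the family of isomorphism classes of the restrictions of $V_J^{(n)}$ to finite subgraphs. This is a countable family of Borel functions, each with values in a countable set. So $\approx_n$ is smooth.

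By Theorem B, $\approx$ is the increasing union of the relations $\approx_n$. Hence it is Borel reducible to $E_0$.

For the converse, fix a ladder with $R=N=K$. Send $z\in\{0,1\}^{\mathbb N}$ to the annihilator of $\xi\in M(K,z)$. For a fixed expression $a=\sum\lambda_j\alpha_j\beta_j^*$, each value $(a\hat\xi)(\gamma)$ depends on finitely many coordinates of $z$. The condition $a\xi=0$ says that all but finitely many of these values vanish. So the map is Borel. By Lemma 6.2, it reduces $E_0$ to $\approx$.

**Type III.** Let $R$ be the free product of $K\Gamma$ and $K[t]$. For $y\in\{0,1\}^\Gamma$, let $N_y$ have basis $\{\delta_{y'}:y'\in\Gamma y\}$, with
$$g\delta_{y'}=\delta_{gy'},\qquad t\delta_{y'}=y'(1)\delta_{y'}.$$
Here $(gy)(h)=y(g^{-1}h)$, so $gtg^{-1}\delta_{y'}=y'(g)\delta_{y'}$.

These diagonal operators separate the basis vectors, and $\Gamma$ permutes the basis transitively. Thus $N_y$ is simple. The joint eigenvalues recover the orbit $\Gamma y$, so $N_y\cong N_{y'}$ if and only if $\Gamma y=\Gamma y'$.

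Using Section 4, send $y$ to the annihilator of $x_y=(\delta_y,0,\dots)\in\Pi(V(N_y))$. For a fixed expression $a$ and a fixed path $\gamma$,
$$(a\hat x_y)(\gamma)=(r_0\delta_y,\dots,r_k\delta_y,0,\dots),$$
where $k$ and the elements $r_i\in R$ do not depend on $y$. For fixed $r\in R$, whether $r\delta_y=0$ is determined by finitely many coordinates of $y$ and finitely many conditions of the form $gy=hy$. So the map is Borel.

By full faithfulness, this map reduces the shift relation to $\approx$. Hence $\approx$ is universal. ∎

## 9. Two examples

Take $K=\mathbb Q$.

For the graph with one vertex and two loops, $L=L_{\mathbb Q}(1,2)$ is simple, and the zero ideal has type III. The endomorphism rings of its simple modules are exactly the countable division rings of characteristic zero. Each occurs for $2^{\aleph_0}$ non-isomorphic modules. This includes $\mathbb Q(t)$ and $\overline{\mathbb Q}$, which are not finitely generated algebras.

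For the acyclic graph $\bullet\rightrightarrows\bullet\rightrightarrows\bullet\rightrightarrows\cdots$, the algebra is again simple and has $2^{\aleph_0}$ simple modules, but the zero ideal has type II. Theorem B classifies all these modules. Here $\overline{\mathbb Q}$ occurs as an endomorphism ring, and $\mathbb Q(t)$ does not.
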